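\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{ddd}[prop]{Definition}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}

\newcommand{\A}{\mathcal A}
\newcommand{\J}{\mathcal J}
\newcommand{\LL}{\mathcal L}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\spfl}{sf}
\DeclareMathOperator{\Spfl}{Sf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Ran}{Ran}

\title{A short proof of the comparison theorem\\ for the noncommutative spectral flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wahl defined the spectral flow of a path of regular selfadjoint Fredholm operators on a Hilbert $C^*$-module in two ways, as a sum of relative indices of projections and through Bott periodicity, and proved that they agree. We give a short proof in which three explicit homotopies reduce the statement to finite matrices. The argument also yields the uniqueness of the relative index, from one axiom fewer, and it applies to the odd spectral flow. The axiomatic characterization of the spectral flow is deduced from the six-term exact sequence.
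\end{abstract}

\section{Introduction}

The spectral flow of Atiyah--Patodi--Singer \cite{aps} can be computed by adding up the jumps of spectral projections along a path, or as the winding number of a loop of unitaries. For operators over a unital $C^*$-algebra $\A$ both procedures lead to $K_0(\A)$. The first was developed for operators with compact resolvents by Dai--Zhang, Wu and Leichtnam--Piazza (see \cite{dz}, \cite{lp}), using the spectral sections of Melrose--Piazza \cite{mp}. Wahl \cite{wa} extended both to regular selfadjoint Fredholm operators. In that paper the jumps are measured by an arbitrary \emph{relative index}, that is, by any invariant of pairs of projections satisfying four axioms. The comparison theorem \cite[Theorem 4.4]{wa} says that the two procedures give the same element whenever both are defined. Our aim is an elementary proof of this theorem in its original generality.

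The difficult step in \cite{wa} is the uniqueness of the relative index \cite[Prop.~3.11]{wa}. A construction of Joachim \cite{jo} is used to pass to unbounded operators with compact resolvents, and then the existence theory of spectral sections is applied to these. The odd case depends in addition on an index theorem for $i\sigma(\partial_t+D_t)$, whose proof involves Kasparov products.

There are two later treatments. Bourne--Carey--van den Dungen--Rennie \cite{bcdr} extend the formula to real Hilbert modules with Clifford symmetries, which we do not consider. They work with one particular relative index in Van Daele $K$-theory, and their framework rests on isomorphisms between that theory and Kasparov theory. Ng--Sutradhar--Wang \cite{nsw} study bounded norm continuous paths. They use a relative index defined by $KK$-theory, and they characterize the spectral flow by computing the fundamental group of a space of selfadjoint Fredholm operators.

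The proof below needs none of these tools. We consider a path $F$ of bounded selfadjoint operators together with a path $S$ of involutions such that $F-S$ is compact. The winding number of $F$ and the relative indices at the two endpoints are all homotopy invariants of the pair $(F,S)$. We deform the pair until $S$ is constant and $F-S$ is a finite matrix. There the comparison is the definition of the Bott map. In particular it is not necessary to know beforehand that the relative index is unique, that the winding number defines a relative index, or that the sum of the jumps is independent of choices. All three facts follow. Apart from functional calculus, the only input is the homotopy invariance of $K$-theory and the formula for the Bott map. The proof is complete at the end of \S\ref{comp}. The last two sections recover the axiomatic description of the spectral flow and the results for odd operators.

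The individual devices are known. The rescaling isometries are due to Dixmier--Douady \cite{dd}. Rotating a pair of projections until one of them is constant is familiar from the Cuntz picture of $KK$-theory \cite{cu}. Cutting the path and correcting it at the cuts is already part of the proof in \cite{wa}. What we add is the way they are combined in Prop.~\ref{key}. According to \cite[\S2.1]{nsw}, an elementary axiomatization of the relative index is also contained in a manuscript of Loreaux--Ng--Sutradhar. We have not seen it, and we claim no priority for an elementary proof of that corollary.

\tableofcontents

\section{Relatively compact perturbations}

Let $\A$ be a unital $C^*$-algebra and $H=H_{\A}=\ell^2\otimes\A$ the standard Hilbert module. General references are \cite{la} for Hilbert modules and \cite{bl}, \cite{rll} for $K$-theory. We identify $K_*(K(H))$ with $K_*(\A)$. An operator of the form $y\otimes 1$ is called \emph{scalar}. An \emph{involution} is a selfadjoint unitary. We write $Y\equiv Z$ if $Y-Z$ is compact.

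For a compact Hausdorff space $X$ the module $C(X,H)$ is the standard module over $C(X,\A)$. Its adjointable operators are the bounded families $(Y_x)$ for which $Y_x$ and $Y_x^*$ are strongly continuous. Its compact operators are the \emph{norm} continuous families in $K(H)$. A regular selfadjoint operator $D$ on $C(X,H)$ has fibres $D_x$, and $f(D)_x=f(D_x)$ for bounded continuous $f$.

A regular selfadjoint operator $D$ is \emph{Fredholm} if $D(1+D^2)^{-1/2}$ is invertible modulo compact operators. The set of these operators on a module $E$ is denoted by $RSF(E)$. A \emph{normalizing function} for $D$ is a smooth, odd, non-decreasing function $\chi$ with $\chi'(0)>0$, $\lim_{x\to\infty}\chi(x)=1$ and $\chi(D)^2\equiv 1$. For Fredholm $D$ the last condition holds as soon as $\chi=\sgn$ outside a small enough neighborhood of $0$. ``Invertible'' always means that the inverse is bounded. For invertible $D$ the operator $\sgn D=2\cdot1_{\ge0}(D)-1$ is an involution.

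The only analytic fact we need is the following. It is \cite[Prop.~3.7]{wa}; see also the appendix of \cite{du}. Using the arctangent instead of the bounded transform shortens the proof.

\begin{lem}\label{pert}
Let $D$ be a regular selfadjoint operator on a Hilbert $C^*$-module, and let $B$ be bounded and selfadjoint with $B(D+i)^{-1}$ compact. Then $f(D+B)\equiv f(D)$ for every $f\in C([-\infty,\infty])$.
\end{lem}

\begin{proof}
The functions with this property form a closed unital $*$-subalgebra. By the Stone--Weierstrass theorem it suffices to treat $f=\arctan$. Put
$$f_r(x)=\arctan x-\arctan\frac xr=\frac12\int_1^r\bigl((x+i\lambda)^{-1}+(x-i\lambda)^{-1}\bigr)\,d\lambda \ .$$
The $f_r$ are uniformly bounded, and $\|\arctan(D/r)v\|\le\|Dv\|/r$ for $v\in\dom D$. Hence $f_r(D)\to\arctan D$ strongly as $r\to\infty$, and likewise for $D+B$. The operator
$$(D+B\pm i\lambda)^{-1}-(D\pm i\lambda)^{-1}=-(D+B\pm i\lambda)^{-1}B(D\pm i\lambda)^{-1}$$
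is compact and has norm at most $\|B\|\lambda^{-2}$. So $f_r(D+B)-f_r(D)$ is compact and converges in norm.
\end{proof}

\section{The two definitions of the spectral flow}

We recall the definitions from \cite[\S\S 3, 4]{wa}. Throughout, $D\in RSF(C([0,1],H))$, and $D_0$, $D_1$ are invertible.

\subsection{Relative indices}\label{relind}

\begin{ddd}
A {\rm relative index} associates, for every unital $\A$, an element $\ind(P,Q)\in K_0(\A)$ to any two projections $P\equiv Q$ on $H_{\A}$, subject to the following rules.
\begin{itemize}
\item[(I)] $\ind(P,R)=\ind(P,Q)+\ind(Q,R)$ whenever $P\equiv Q\equiv R$.
\item[(II)] $\ind(\phi_*P,\phi_*Q)=\phi_*\ind(P,Q)$ for unital homomorphisms $\phi:\A\to\A'$.
\item[(III)] $\ind(P+R,Q+R)=\ind(P,Q)$ for projections $R$ with $RP=RQ=0$.
\item[(IV)] $\ind(P+Q,Q)=[P]$ for projections $P,Q$ with $P$ compact and $PQ=0$.
\end{itemize}
\end{ddd}

An example is the Fredholm index of $Q:\Ran P\to\Ran Q$. We fix an arbitrary relative index. Rule (III) will never be used.

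For involutions $S=2P-1$ and $S'=2Q-1$ we write $\ind(S,S')$ for $\ind(P,Q)$. By (I), $\ind(S,S)=0$ and $\ind(S,S')=-\ind(S',S)$. The two evaluations $C([0,1],\A)\to\A$ at the endpoints agree on $K$-theory. Therefore (II) gives
\begin{equation}\label{homind}
\ind(S_0,S'_0)=\ind(S_1,S'_1)\qquad\text{for involutions } S\equiv S'\text{ on }C([0,1],H) \ .
\end{equation}

A \emph{trivializing family} for $D$ on a compact interval $I\subset[0,1]$ is a bounded selfadjoint operator $B$ on $C(I,H)$ such that $B(D+i)^{-1}$ is compact and $D+B$ is invertible. Suppose that trivializing families exist locally. Choose a partition $0=t_0<\dots<t_n=1$ and trivializing families $B^j$ on $[t_j,t_{j+1}]$. Put
$$S^j=\sgn(D+B^j)\quad(0\le j<n),\qquad S^{-1}_0=\sgn D_0,\qquad S^n_1=\sgn D_1 \ .$$
Lemma \ref{pert}, applied to a function equal to $\sgn$ outside a small neighborhood of $0$, shows that $S^j_{t_j}\equiv S^{j-1}_{t_j}$. The first definition of the spectral flow is
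\begin{equation}\label{sfi}
\spfl_i(D)=\sum_{j=0}^n\ind\bigl(S^j_{t_j},S^{j-1}_{t_j}\bigr) \ .
\end{equation}
In \cite{wa} this element is written $\spfl_i((D_t)_{t\in[0,1]},0,0)$.

\subsection{Bott periodicity}\label{bott}

Let $\LL=B(C([0,1],H))$, and let $\J$ be the ideal $C_0((0,1),K(H))$ of $\LL$. A \emph{cycle} is a selfadjoint $F\in\LL$ with $F^2-1\in\J$. Equivalently, $F^2\equiv1$ and $F_0,F_1$ are involutions. A \emph{homotopy} of cycles is a cycle over $C([0,1],\A)$. Other parameter intervals are identified with $[0,1]$ by increasing affine maps.

Let $\beta:K_1(\J)\to K_0(\A)$ be the inverse of the Bott isomorphism. Thus $\beta[e^{2\pi itP}]=[P]$ for compact projections $P$. For a cycle $F$ the unitary $e^{\pi i(F+1)}$ lies in $1+\J$, and we put
$$\spfl(F)=\beta\bigl[e^{\pi i(F+1)}\bigr] \ .$$
This is a homotopy invariant. Two cycles which differ by an element of $\J$ are joined by a line segment of cycles, so they have the same spectral flow.

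The second definition is $\spfl(D)=\spfl(\chi(D))$, where $\chi$ is a normalizing function for $D$ with $\chi(D_0)^2=\chi(D_1)^2=1$. Two such functions satisfy $|\chi-\tilde\chi|\le(1-\chi^2)+(1-\tilde\chi^2)$. Hence $\chi(D)-\tilde\chi(D)\in\J$, and the choice is irrelevant. If $D$ is itself a cycle, then $\chi(D)-D\in\J$, so the notation is consistent. In \cite{wa} the function $e^{\pi i(x+1)}$ on $[-1,1]$ may be replaced by any loop at $1$ of winding number one. Such a loop is homotopic to ours and gives the same class.

\begin{lem}\label{elem}
Let $F$ be a cycle.
\begin{enumerate}
\item If $0<c<1$ and $F_c$ is an involution, then $\spfl(F)=\spfl(F|_{[0,c]})+\spfl(F|_{[c,1]})$.
\item Suppose that $F_t=f_t\oplus T'$ on $eH\oplus(1-e)H$, where $e$ is a compact projection and $T'$ is an involution independent of $t$. Then $\spfl(F)=\ind(F_1,F_0)$.
\end{enumerate}
\end{lem}

\begin{proof}
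(1) The loop $u_t=e^{\pi i(F_t+1)}$ has $u_c=1$, so $u_t=u_{\min(t,c)}u_{\max(t,c)}$. The two factors are reparametrizations of the two pieces.

(2) For $c=0,1$ let $p_c=(f_c+1)/2$, a projection on $eH$. By (IV) and (I) we have $\ind(F_1,F_0)=[p_1]-[p_0]$. The cycle $(2tp_c-1)\oplus T'$ ends at $F_c$ and has spectral flow $[p_c]$. If we run through the one for $c=0$ and then through $F$, the result differs from the one for $c=1$ by an element of $\J$. By (1), $[p_0]+\spfl(F)=[p_1]$.
\end{proof}

\section{The comparison theorem}\label{comp}

A \emph{pair} $(F,S)$ consists of a cycle $F$ and an involution $S\in\LL$ with $F\equiv S$. A homotopy of pairs is a pair over $C([0,1],\A)$.

\begin{prop}\label{key}
For every pair $(F,S)$,
$$\spfl(F)=\ind(F_1,S_1)-\ind(F_0,S_0) \ .$$
\end{prop}

\begin{proof}
Both sides are invariant under homotopies of pairs, the right hand side by (\ref{homind}). We apply three homotopies.

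(1) \emph{Adding $-S$.} Identify $\ell^2$ with $L^2[0,1]$. For $0<s\le\frac12$ let $V_s$ and $W_s$ be the scalar isometries which rescale $L^2[0,1]$ onto its subspaces $L^2[s,1]$ and $L^2[0,s]$. Put $V_0=1$ and $W_0=0$. Then $V_sV_s^*+W_sW_s^*=1$. The operators $V_s$, $V_s^*$, $W_s^*$ are strongly continuous on $[0,\frac12]$, and $W_s$ is strongly continuous on $(0,\frac12]$. Since $W_s^*\to0$ strongly as $s\to0$, both entries of
$$\bigl(V_sF_tV_s^*-W_sS_tW_s^*\ ,\ \ V_sS_tV_s^*-W_sS_tW_s^*\bigr)$$
are strongly continuous in $(s,t)$. The second entry is always an involution, and the first is one for $t=0,1$. Their difference $V_s(F_t-S_t)V_s^*$ is compact. It is norm continuous in $(s,t)$ because $F_t-S_t$ is norm continuous and compact and $V_s$ is strongly continuous. So this is a homotopy of pairs.

We identify $H\oplus H$ with $H$ by $(x,y)\mapsto V_{1/2}x+W_{1/2}y$. The homotopy then leads from $(F,S)$ to $(F\oplus(-S),\Sigma)$, where $\Sigma=S\oplus(-S)$.

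(2) \emph{Making the involution constant.} The involution $T=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ anticommutes with $\Sigma$. Hence $T\Sigma$ is skewadjoint with square $-1$, and $U_\theta=\cos\theta+\sin\theta\;T\Sigma$ is unitary with
$$U_\theta\Sigma U_\theta^*=\cos2\theta\;\Sigma+\sin2\theta\;T \ .$$
Conjugate the pair by $U_\theta$ for $0\le\theta\le\frac\pi4$. The result is a pair with second entry $T$, which we call $(F,T)$ again.

(3) \emph{Cutting down to a matrix.} The operators $F_t-T$ form a compact subset of $K(H\oplus H)$. So there is a scalar projection $q$ of finite rank such that, with $e=q\oplus q$,
$$G=T+e(F-T)e\qquad\text{satisfies}\qquad\|G-F\|\le\tfrac12 \ .$$
Let $g(x)=\max(-1,\min(1,2x))$. Since $g(F)-F\in\J$, the segment from $F$ to $g(F)$ is a homotopy of pairs with second entry $T$. We continue with $g((1-s)F+sG)$, $0\le s\le1$. This family is congruent to $g(T)=T$ modulo compact operators. For $t=0,1$ it consists of involutions, because the spectrum of $(1-s)F_t+sG_t$ then avoids $(-\frac12,\frac12)$.

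We arrive at the pair $(g(G),T)$. As $e$ commutes with $T$, the cycle $g(G)$ commutes with $e$ and equals $T$ on the range of $1-e$. Lemma \ref{elem}(2) and (I) give
$$\spfl(g(G))=\ind(g(G_1),g(G_0))=\ind(g(G_1),T)-\ind(g(G_0),T) \ .\qedhere$$
\end{proof}

\begin{theorem}\label{main}
Let $D\in RSF(C([0,1],H_{\A}))$ have invertible endpoints, and suppose that trivializing families for $D$ exist locally. Then
$$\spfl_i(D)=\spfl(D)$$
for every relative index, every partition and every choice of trivializing families.
\end{theorem}

\begin{proof}
We use the notation of \S\ref{relind}. Choose a normalizing function $\chi$ for $D$ which equals $\sgn$ on the spectra of $D_0$, $D_1$ and all $D+B^j$. Put $F=\chi(D)$. By Lemma \ref{pert}, $F\equiv S^j$ on $[t_j,t_{j+1}]$.

Let $R_0=F_0$, $R_n=F_1$, and $R_j=S^j_{t_j}$ for $0<j<n$. Let $k$ be the piecewise linear path in $K(H)$ with $k_{t_j}=R_j-F_{t_j}$. Then $k\in\J$, so $G=F+k$ is a cycle with $\spfl(G)=\spfl(D)$. Since $G_{t_j}=R_j$, the operators $G$ and $S^j$ form a pair on $[t_j,t_{j+1}]$. By Lemma \ref{elem}(1) and Prop.~\ref{key},
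$$\spfl(D)=\sum_{j=0}^{n-1}\Bigl(\ind\bigl(R_{j+1},S^j_{t_{j+1}}\bigr)+\ind\bigl(S^j_{t_j},R_j\bigr)\Bigr) \ .$$
For $0<j<n$ the two terms containing $R_j$ add up to $\ind(S^j_{t_j},S^{j-1}_{t_j})$. Since $R_0=\sgn D_0$ and $R_n=\sgn D_1$, the remaining two terms are the first and the last term of (\ref{sfi}).
\end{proof}

\begin{cor}\label{uniq}
The relative index is unique. It is given by
$$\ind(S',S)=\spfl\bigl((1-t)S+tS'\bigr) \ ,$$
and (III) is a consequence of (I), (II) and (IV).
\end{cor}

\begin{proof}
Apply Prop.~\ref{key} to the segment and the constant involution $S$. This uses only (I), (II) and (IV). In terms of projections the formula reads $\ind(P,Q)=\beta[e^{2\pi i(tP+(1-t)Q)}]$. The exponential does not change if a projection orthogonal to $P$ and $Q$ is added to both.
\end{proof}

\section{Characterization by axioms}\label{axioms}

The next statement is \cite[Prop.~5.2]{wa}. The proof there closes paths up to loops, using the contractibility of the unitary group of $H_{\A}$, and then appeals to $KK$-theory. We work with $K_0(\LL/\J)$ instead. For direct sums we identify $H^n$ with $H$ by a scalar unitary.

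\begin{prop}\label{axspec}
The spectral flow $\spfl$ is the only rule $\Spfl$, defined for all unital $\A$ and all $D\in RSF(C([0,1],H_{\A}))$ with invertible endpoints and taking values in $K_0(\A)$, such that
\begin{itemize}
\item[(a)] on bounded operators $\Spfl$ is natural for unital homomorphisms,
\item[(b)] $\Spfl(\chi(D))=\Spfl(D)$ for all normalizing functions $\chi$ of $D$,
\item[(c)] $\Spfl(D\oplus D')=\Spfl(D)+\Spfl(D')$,
\item[(d)] $\Spfl(2tP-1)=[P]$ for all compact projections $P$.
\end{itemize}
The remaining axiom of {\rm\cite{wa}}, that $\Spfl(D)=0$ if $D_t=D_{1-t}$ for all $t$, follows from these.
\end{prop}

\begin{proof}
For $\spfl$, properties (a), (c) and (d) are immediate from the definition. For (b), take a normalizing function $\psi$ equal to $\sgn$ outside a small enough neighborhood of $0$. Then both sides are $\spfl((\psi\circ\chi)(D))$. A symmetric cycle $F$ is homotopic to a constant one through $F_{\min(t,1-t,s)}$, $0\le s\le\frac12$, so its spectral flow vanishes.

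Now let $\Spfl$ satisfy (a)--(d). By (b) we need only consider cycles. On cycles $\Spfl$ is homotopy invariant by (a). In particular the identification of $H^n$ with $H$ does not matter, since any two are joined by a norm continuous path.

A projection $p\in M_n(\LL/\J)$ has a selfadjoint lift $x\in M_n(\LL)$, and $2x-1$ is a cycle. Every cycle arises in this way. Put $\nu(p)=\Spfl(2x-1)$. Two lifts are joined by a segment, and a path of projections lifts to a path of selfadjoint elements. So $\nu$ is well defined and homotopy invariant. It is additive by (c), and $\nu(0)=0$ by (d). By the universal property of $K_0$ \cite[Prop.~3.1.8]{rll} it induces a homomorphism $\nu:K_0(\LL/\J)\to K_0(\A)$.

The homomorphism $\nu_0$ obtained in this way from $\spfl$ is the exponential map $K_0(\LL/\J)\to K_1(\J)$ followed by $\beta$. The adjointable operators on a standard module have trivial $K$-theory \cite[Prop.~12.2.1]{bl}, so $K_0(\LL)=0$. By the six-term exact sequence $\nu_0$ is injective. Since $\nu_0[tP]=[P]$ and the classes $[P]$ generate $K_0(\A)$, the classes $[tP]$ generate $K_0(\LL/\J)$. On these, $\nu=\nu_0$ by (d).
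\end{proof}

\section{Odd operators}

Let $\hat H=H\oplus H$ be graded, with the first summand even and the second odd. In this section the operators $D$, the trivializing families, the cycles and the involutions are all odd. For a bounded odd selfadjoint $F$ let $F^+$ be its component from the first summand to the second. If $S\equiv S'$ are involutions on $\hat H$, then $S^+(S'^+)^*$ is a unitary in $1+K(H)$.

An \emph{odd relative index} $\ind^o(S,S')\in K_1(\A)$ \cite[Def.~8.1]{wa} satisfies the analogues of (I)--(III) and the following normalization. If the projections $(S+1)/2$ and $(S'+1)/2$ dominate a common projection $R\equiv(S+1)/2$, then
\begin{equation}\label{oddnorm}
\ind^o(S,S')=[S^+(S'^+)^*] \ .
\end{equation}
As before, (\ref{homind}) holds, and (\ref{sfi}) defines $\spfl^o_i(D)$.

For a cycle $F$ the operator $F^+\in\LL$ is unitary modulo $\J$. Let $\partial:K_1(\LL/\J)\to K_0(\J)$ be the index map. By naturality $\partial[F^+]$ is the index of $F^+$ on $C_0((0,1),H)$. The odd spectral flow \cite[Def.~8.4]{wa} is
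$$\spfl^o(F)=\beta\partial[F^+],\qquad\spfl^o(D)=\spfl^o(\chi(D)) \ ,$$
with $\chi$ as in \S\ref{bott}. Here $\beta:K_0(\J)\to K_1(\A)$ is the inverse of the suspension isomorphism. Thus $\beta\partial[(1-t)+tu]=[u]$ for unitaries $u\in1+K(H)$. Since $\partial$ is natural in $\A$, the odd spectral flow is homotopy invariant.

\begin{lem}\label{elemodd}
Lemma \ref{elem} holds for $\spfl^o$ and $\ind^o$, with $e$ even.
\end{lem}

\begin{proof}
The map $\partial$ vanishes on unitaries of $\LL$, in particular on constant ones. So (1) follows from
$$F_t^+=F^+_{\max(t,c)}\,(F_c^+)^*\,F^+_{\min(t,c)} \ .$$
In (2), $F_t^+(F_0^+)^*$ is a norm continuous path in $1+K(H)$ from $1$ to $u=F_1^+(F_0^+)^*$. It agrees with $(1-t)+tu$ modulo $\J$, so $\spfl^o(F)=[u]$. This is $\ind^o(F_1,F_0)$ by (\ref{oddnorm}) with $R=0\oplus(T'+1)/2$.
\end{proof}

We now obtain \cite[Theorem 8.6 and Prop.~8.3]{wa}.

\begin{theorem}
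Let $D\in RSF(C([0,1],\hat H))$ be odd with invertible endpoints, and suppose that odd trivializing families exist locally. Then $\spfl_i^o(D)=\spfl^o(D)$ for every odd relative index. The odd relative index is unique.
\end{theorem}

\begin{proof}
It suffices to arrange that the three homotopies in the proof of Prop.~\ref{key} consist of odd operators. Let $\kappa$ be the involution exchanging the two summands of $\hat H$.

In step (1) let $V_s,W_s$ act on each summand, and add $S'=-\kappa S\kappa$ instead of $-S$. In step (2) take $T=\left(\begin{smallmatrix}0&\kappa\\ \kappa&0\end{smallmatrix}\right)$ on $\hat H\oplus\hat H$. It is odd and anticommutes with $\Sigma=S\oplus S'$, so $U_\theta$ is even. In step (3) take $e=q\oplus q\oplus q\oplus q$, which is even and commutes with $T$. The function $g$ is odd and hence preserves odd operators.

Together with Lemma \ref{elemodd} this proves the odd version of Prop.~\ref{key}. The proof of Theorem \ref{main} and the formula in Cor.~\ref{uniq} then apply unchanged.
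\end{proof}

The last statement is \cite[Prop.~8.8]{wa}.

\begin{prop}
The odd spectral flow is the only rule $\Spfl^o$ with values in $K_1(\A)$ that satisfies (a)--(c) of Prop.~\ref{axspec} for odd operators, together with
\begin{itemize}
\item[(d$'$)] $\Spfl^o((1-t)S+tS')=[S'^+(S^+)^*]$ whenever the involutions $S,S'$ preserve a graded, free, finitely generated orthogonal summand of $\hat H$ and agree on its complement.
\end{itemize}
It vanishes on symmetric paths.
\end{prop}

\begin{proof}
For $\spfl^o$, property (d$'$) was shown in the proof of Lemma \ref{elemodd}. The other properties are checked as in \S\ref{axioms}.

Given $\Spfl^o$, lift a unitary $v\in M_n(\LL/\J)$ to $x\in M_n(\LL)$ and put $\nu(v)=\Spfl^o(F)$, where $F^+=x$. As in \S\ref{axioms}, $\nu$ is well defined, homotopy invariant and additive, and $\nu(1)=0$. So it induces a homomorphism on $K_1(\LL/\J)$ \cite[Prop.~8.1.5]{rll}. The homomorphism obtained from $\spfl^o$ is $\beta\partial$, which is injective because $K_1(\LL)=0$. Hence $K_1(\LL/\J)$ is generated by the classes $[(1-t)+t(u\oplus1)]$ with $u\in M_m(\A)$ unitary. On these the two homomorphisms agree by (d$'$).
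\end{proof}

\end{document}
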